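# A short proof that Galton–Watson trees with the same mean have the same polar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Peres proved that two supercritical Galton–Watson trees with the same mean and finite offspring variance almost surely have the same polar sets. We give a short, self-contained proof, including the uniform comparison of hitting probabilities. We take the density of the labels on the leftmost successful path in one tree and use it as a second-moment weight on the other. No capacities, product trees, discretization or comparison with symmetric trees are needed.

## 1. Introduction

All trees are rooted and locally finite, and every vertex has at least one child. We write $T_n$ for level $n$ of a tree $T$, and $|u|$ for the level of a vertex $u$. We write $u\le v$ if $u$ lies on the path from the root to $v$, endpoints included.

Give the non-root vertices of a fixed tree $T$ independent real labels with law $F$. For a set $B\subseteq\mathbb R^\infty$ that is closed in the product topology, let

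$$P(T;B)=\mathbf P(\text{the label sequence along some infinite ray from the root lies in }B).$$

Following Evans [3], call $B$ *polar* for $T$ if $P(T;B)=0$. Two trees are *equipolar* if they have the same polar sets. Let $\mathbf P_q$ be the law of the Galton–Watson tree with offspring distribution $q$.

**Theorem 1** (Pemantle and Peres [10, Theorem 1.1 and Remarks 1–2]). *Let $q,q'$ be offspring distributions with $q_0=q'_0=0$, the same mean $m>1$, and finite variances. For $\mathbf P_q\times\mathbf P_{q'}$-almost every $(\Gamma,\Gamma')$ there is a finite $C=C(\Gamma,\Gamma')$ such that*

$$C^{-1}P(\Gamma;B)\le P(\Gamma';B)\le C\,P(\Gamma;B)$$

*simultaneously for all label laws $F$ and all closed $B$. In particular, $\Gamma$ and $\Gamma'$ are almost surely equipolar.*

A *unit flow* is a nonnegative function $\theta$ on the vertices that equals $1$ at the root, and whose value at each vertex is the sum of its values at the children. As in [10], the theorem splits into an inequality for fixed trees and an estimate for Galton–Watson trees.

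**Proposition 2.** *Let $\Delta$ and $\Gamma$ be any trees, and let $\theta$ be a unit flow on $\Gamma$ with*

$$K:=\sup_{n\ge0}\ |\Delta_n|\sum_{u\in\Gamma_n}\theta(u)^2<\infty .$$

*Then $P(\Delta;B)\le 2K\,P(\Gamma;B)$ for every $F$ and every closed $B$.*

**Lemma 3.** *For $q$ as in Theorem 1, $\mathbf P_q$-almost every $\Gamma$ satisfies $\sup_n m^{-n}|\Gamma_n|<\infty$ and carries a unit flow $\theta$ with $\sup_n m^n\sum_{u\in\Gamma_n}\theta(u)^2<\infty$.*

**Proof of Theorem 1.** Take $\Delta=\Gamma'$ in Proposition 2. By Lemma 3, almost surely there is a flow on $\Gamma$ for which $K<\infty$, and $K$ depends on neither $F$ nor $B$. Exchanging the two trees gives the other inequality. ∎

### Previous work

Pemantle and Peres obtain Proposition 2 with $8K$ in place of $2K$ [10, Lemmas 5.1 and 5.4]. Their proof combines five steps:

1. An approximation argument reduces to labels with finitely many values.
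2. A theorem of Lyons [7] estimates $P(T;B)$ by a capacity on the product of $T$ with a tree of labels.
3. Their domination theorem [9], proved by a log-convexity induction, replaces $\Delta$ by a spherically symmetric tree.
4. For that symmetric tree, a further result of [7] identifies the product capacity with a capacity of $B$.
5. Summations by parts compare the resulting energies.

Benjamini, Pemantle and Peres [2] gave a short proof of Lyons' theorem for percolation and noted that their method applies to labelled trees. This shortens step 2 and leaves the other steps in place. It is the simplest earlier route that I know.

The flow estimate in Lemma 3 is [10, Lemma 2.2]. There it is deduced from a strong law for arrays whose proof is omitted. A second proof [10, Lemma 6.2] uses truncation and a large-deviation bound.

### What is new

The contribution is the direct proof of Proposition 2 in Section 2. It replaces all five steps, including the theorems imported from [7] and [9], by one second-moment identity and the Cauchy–Schwarz inequality. It also lowers the constant from $8$ to $2$.

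Scanning the tree from left to right is an idea from [2]. Using conditional first-hit probabilities as weights goes back to Fitzsimmons and Salisbury [4, 11]; see also [8, Section 3]. The martingale differences below play the role of the summations by parts in [10]. The new step is to add the first-hit weights of an arbitrary tree into a single function, and to bound its martingale differences level by level. This is inequality (3), and it requires no symmetry of the tree.

Section 3 proves Lemma 3 in full, with the same flow as in [10]. The only outside results used for Theorem 1 are König's lemma, martingale convergence, the ordinary strong law of large numbers and the Borel–Cantelli lemmas.

## 2. Proof of Proposition 2

We first work at a finite depth $N\ge1$. For $v\in T_N$, let $X_v\in\mathbb R^N$ be the vector of labels along the path to $v$. Its law is $F^N$. For a Borel set $B\subseteq\mathbb R^N$, put

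$$P_N(T;B)=\mathbf P(X_v\in B\text{ for some }v\in T_N).$$

### A second-moment identity

Norms and inner products are those of $L^2(F^N)$. For $0\le k\le N$, let $E_k$ be the operator that integrates out all coordinates after the $k$-th. Put $D_0=E_0$ and $D_k=E_k-E_{k-1}$ for $k\ge1$. The $E_k$ are nested orthogonal projections, so the $D_k$ have mutually orthogonal ranges.

Suppose the last common ancestor of $v,w\in T_N$ is at level $j$. Then $X_v$ and $X_w$ share their first $j$ coordinates, and their remaining coordinates are independent. Hence, for $g,h\in L^2(F^N)$,

$$\mathbf E[g(X_v)h(X_w)]=\langle E_jg,E_jh\rangle=\sum_{k=0}^j\langle D_kg,D_kh\rangle=\sum_{u:\ u\le v,\ u\le w}\langle D_{|u|}g,D_{|u|}h\rangle .$$

Summing over pairs $(v,w)$ gives, for any family $(g_v)_{v\in T_N}$ in $L^2(F^N)$,

$$\mathbf E\Big[\Big(\sum_{v\in T_N}g_v(X_v)\Big)^2\Big]=\sum_{k=0}^N\ \sum_{u\in T_k}\Big\|D_k\sum_{v\in T_N,\ v\ge u}g_v\Big\|^2. \tag{1}$$

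### Step 1: the leftmost success in $\Delta$

Fix a Borel set $B\subseteq\mathbb R^N$ and let $p=P_N(\Delta;B)$. Order the children of each vertex of $\Delta$, and let $\prec$ be the resulting lexicographic order on $\Delta_N$. The events

$$H_v=\{X_v\in B,\text{ and }X_z\notin B\text{ for all }z\prec v\},\qquad v\in\Delta_N,$$

are disjoint, and their probabilities sum to $p$. Choose Borel functions $f_v:\mathbb R^N\to[0,1]$, vanishing off $B$, such that

$$f_v(X_v)=\mathbf P(H_v\mid X_v).$$

Let $v\preceq w$. The descendants in $\Delta_N$ of any vertex form an interval for $\prec$. So a vertex that is on the path to $w$ but not on the path to $v$ is not on the path to any $z\preceq v$. The labels of these vertices are therefore jointly independent of $(\mathbf 1_{H_v},X_v)$. It follows that $\mathbf P(H_v\mid X_v,X_w)=f_v(X_v)$, and hence

$$\mathbf E[f_v(X_v)f_w(X_w)]=\mathbf E[\mathbf 1_{H_v}f_w(X_w)].$$

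Since the $H_v$ are disjoint,

$$\mathbf E\Big[\Big(\sum_{v\in\Delta_N}f_v(X_v)\Big)^2\Big]\le2\sum_w\sum_{v\preceq w}\mathbf E[\mathbf 1_{H_v}f_w(X_w)]\le2\sum_w\mathbf E f_w(X_w)=2p. \tag{2}$$

### Step 2: add the weights

Let $f=\sum_{v\in\Delta_N}f_v$. This function is bounded and nonnegative, vanishes off $B$, and satisfies $\int f\,dF^N=p$. Group its summands by their ancestor at level $k$. The Cauchy–Schwarz inequality gives

$$\|D_kf\|^2\le|\Delta_k|\sum_{u\in\Delta_k}\Big\|D_k\sum_{v\in\Delta_N,\ v\ge u}f_v\Big\|^2 .$$

Divide by $|\Delta_k|$ and sum over $k$. By (1) and (2),

$$\sum_{k=0}^N\frac{\|D_kf\|^2}{|\Delta_k|}\le2p. \tag{3}$$

### Step 3: use $f$ on $\Gamma$

Now label $\Gamma$, and set $Z=\sum_{v\in\Gamma_N}\theta(v)f(X_v)$. Then $\mathbf EZ=p$. Apply (1) with $g_v=\theta(v)f$. By the flow property, the definition of $K$, and (3),

$$\mathbf EZ^2=\sum_{k=0}^N\|D_kf\|^2\sum_{u\in\Gamma_k}\theta(u)^2\le K\sum_{k=0}^N\frac{\|D_kf\|^2}{|\Delta_k|}\le2Kp .$$

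If $Z>0$, then $X_v\in B$ for some $v\in\Gamma_N$. So Cauchy–Schwarz gives

$$p^2=(\mathbf EZ)^2\le\mathbf EZ^2\cdot\mathbf P(Z>0)\le2Kp\,P_N(\Gamma;B).$$

Dividing by $p$ (the case $p=0$ is trivial), we obtain

$$P_N(\Delta;B)\le2K\,P_N(\Gamma;B). \tag{4}$$

### Step 4: let $N\to\infty$

Let $B\subseteq\mathbb R^\infty$ be closed, and let $B_N$ be the closure of its projection on the first $N$ coordinates. Since $B$ is closed, $x\in B$ if and only if $(x_1,\dots,x_N)\in B_N$ for all $N$.

Deleting the last coordinate maps $B_{N+1}$ into $B_N$. Thus, in any labelled tree $T$, the root and the vertices $v$ with $X_v\in B_{|v|}$ form a subtree. Its infinite rays are exactly the rays of $T$ with label sequence in $B$. By König's lemma, it has an infinite ray if and only if it reaches every level. Hence $P(T;B)=\lim_NP_N(T;B_N)$.

Apply (4) to $B_N$ and let $N\to\infty$. ∎

## 3. Proof of Lemma 3

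**The flow.** Let $\sigma^2$ be the offspring variance. The martingale $M_n=m^{-n}|\Gamma_n|$ satisfies $\mathbf E(M_{n+1}-M_n)^2=\sigma^2m^{-n-2}$. It therefore converges almost surely and in $L^2$ to a limit $W$ with $\mathbf EW=1$ and $\mathbf EW^2<\infty$. In particular $\sup_nM_n<\infty$ almost surely, which is the first assertion.

Let $W_u$ be the corresponding limit for the subtree rooted at $u$. Given the tree up to level $n$, the variables $W_u$ for $u\in\Gamma_n$ are independent copies of $W$. Also,

$$W_u=m^{-1}\sum_{w\text{ child of }u}W_w .$$

At the root, this shows that $s=\mathbf P(W=0)$ solves $s=\sum_kq_ks^k$. There is no solution in $(0,1)$, because $q_0=0$ and $q_1<1$. Since $\mathbf EW=1$, we must have $s=0$.

Thus $\theta(u)=m^{-|u|}W_u/W$ is almost surely a unit flow. It remains to show that

$$\sup_n\ m^{-n}\sum_{u\in\Gamma_n}W_u^2<\infty\quad\text{almost surely.} \tag{5}$$

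**Proof of (5).** Strong laws along geometric sequences are classical [1, 5]. The case we need follows directly from the ordinary strong law.

Fix an integer $a\ge1$. Take a sequence of independent copies of $W^2$ and cut it into consecutive blocks of lengths $\lfloor am^n\rfloor$, $n\ge0$. Let $R_n$ be the sum of block $n$.

Blocks $0,\dots,n$ together have at most $am^{n+1}/(m-1)$ terms, all nonnegative. Fix a constant $c>am\,\mathbf EW^2/(m-1)$. By the strong law, almost surely $R_n\le cm^n$ for all large $n$. The $R_n$ are independent, so the second Borel–Cantelli lemma forces

$$\sum_n\mathbf P(R_n>cm^n)<\infty .$$

Conditioning on the tree up to level $n$ gives

$$\mathbf P\Big(|\Gamma_n|\le am^n\ \text{ and }\sum_{u\in\Gamma_n}W_u^2>cm^n\Big)\le\mathbf P(R_n>cm^n).$$

By the first Borel–Cantelli lemma, the supremum in (5) is almost surely finite on the event $\{\sup_nM_n\le a\}$. The union of these events over $a$ has probability one. ∎

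This completes the proof of Theorem 1.

## 4. Two complements

**A deterministic tree with the same polar sets.** The comparison with a deterministic tree in [10] follows in the same way. For any $m>1$, let $t_n=2^{\lfloor n\log_2m\rfloor}$, and let $T$ be the tree in which each vertex at level $n$ has $t_{n+1}/t_n$ children. Then $m^n/2<|T_n|=t_n\le m^n$. So $T$, with the flow $\theta(u)=1/t_{|u|}$, satisfies both conclusions of Lemma 3. By Proposition 2, almost every tree in Theorem 1 is equipolar to $T$, with uniformly comparable hitting probabilities.

**Borel targets.** As in [10], we have worked with closed targets. Proposition 2 and Theorem 1 extend to all Borel $B\subseteq\mathbb R^\infty$ with the same constants.

For this extension we use the Jankov–von Neumann selection theorem [6, Theorems 18.1 and 21.10]. It implies that a Borel subset of a product of two Polish spaces has a universally measurable projection on the first factor, and a universally measurable section over that projection. So the event $A$ that some ray of $\Delta$ has label sequence in $B$ is measurable after completion, and on $A$ we can measurably choose such a ray. Let $\xi$ be its label sequence.

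The finite Borel measure $\nu(\cdot)=\mathbf P(A\cap\{\xi\in\cdot\})$ is inner regular, and $\nu(L)\le P(\Delta;L)$ for every closed $L$. Taking suprema over closed sets $L\subseteq B$,

$$P(\Delta;B)=\nu(B)=\sup_L\nu(L)\le2K\sup_LP(\Gamma;L)\le2K\,P(\Gamma;B).$$
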